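\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathsf E}
\newcommand{\V}{\mathbf V}
\newcommand{\HH}{\mathbf H}
\newcommand{\Oe}{\Omega_\varepsilon}

\begin{document}

\begin{center}
{\LARGE\bf A Short Proof of the Asymptotic Estimate\\[2mm]
for a Semi-linear Parabolic Problem\\[3mm]
in a Thick Fractal Junction}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip20pt

\begin{abstract}
We give a short proof of Mel'nyk's error estimate for a reaction-diffusion problem with nonlinear Robin conditions in a plane domain that carries an $\ep$-periodic row of thin trees. The junction zone and all branching zones are handled by one flux identity and one weighted inequality. The argument covers any finite tree and improves the term $\ep^{1-\rho}$ to $\ep$. It determines the $L^2(0,T;H^1)$ error of the original approximating function, up to the improved bound, as the norm of one explicit term. That term is $O(\ep)$ under a smoothness condition which the original proof uses but the original statement omits. We show that this condition cannot be dropped, and we derive it from conditions on the data.
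\end{abstract}

{\bf MSC-classification:} 35B27, 35B40, 35K57, 74K30

\tableofcontents

\section{Introduction}

Radiators, sensors and many biological surfaces consist of a massive body and a large number of thin, often branched, appendages. Diffusion in such a \emph{thick junction} is expensive to compute directly. One therefore replaces it by a homogenized problem and asks for the size of the error.

The homogenization of Neumann problems in comb-like domains goes back to Brizzi and Chalot \cite{BC}. Approximations with junction layers were developed by Mel'nyk and Nazarov \cite{MN} and by Mel'nyk \cite{M99}. Branched appendages, or \emph{thick fractal junctions}, were studied by Mel'nyk in \cite{M}. For a semi-linear parabolic problem he found a multi-sheeted homogenized problem and constructed an approximation $R_\ep$ to the solution $v_\ep$. His main result, \cite[Theorem~6.1]{M}, bounds $R_\ep-v_\ep$ in the energy norm by $\ep^{1-\rho}$, for any $\rho\in(0,1)$, plus terms that come from the Robin conditions. Later, Aiyappan and Pettersson \cite{AP} and Arrieta and Dom\'inguez-de-Tena \cite{AD} treated teeth with disconnected cross-sections by unfolding. Their main theorems give convergence, without a rate, for linear elliptic problems. We know of no proof of the estimate other than Mel'nyk's.

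That proof rests on matched asymptotic expansions. The residuals of $R_\ep$ are computed in every equation, boundary condition and transmission condition, and six groups of integrals are estimated. The theory of elliptic problems in domains with outlets to infinity and a lemma from \cite{MN} are used, and the smoothness of the homogenized solution is attributed to classical parabolic theory.

Here we estimate the same function $R_\ep$ without substituting it into the problem. Only first derivatives of the approximation are computed, and only textbook tools are needed. In one respect the statement in \cite{M} requires a correction, explained in item~4 of Subsection~\ref{features}.

Section~\ref{statement} states the problem. The layers are constructed in Section~\ref{layers}, and the regularity of the homogenized solution is proved in Section~\ref{hom}. Section~\ref{approx} contains the main theorem and its proof, followed by a discussion of the smoothness condition.

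\section{Statement of the problem}\label{statement}

The body $\Omega_0\subset\{x_2>0\}$ is a bounded Lipschitz domain in $\mathbb R^2$ with $\Omega_0\cap\{x_2<\delta_0\}=(0,a)\times(0,\delta_0)$. Put $I_0=(0,a)\times\{0\}$, $\ep=a/N$ with $N\in\mathbb N$, and $\partial_i=\partial/\partial x_i$.

Let $\E$ be the set of edges of a finite tree with trunk $0$. The parent of an edge $e$ is denoted by $\hat e$. We regard the body, labelled $+$, as the parent of the trunk. Each edge has a length $\ell_e$ and a cross-section $J_e\subset J_{\hat e}$, which is an open interval of length $h_e$ with midpoint $b_e$. Here $J_+=(0,1)$, $h_0<h_+=1$ and $b_0=b_+=\frac12$. Cross-sections of edges with a common parent have disjoint closures. The upper end of $e$ lies at the height $y_e$, where $y_0=0$ and $y_e=y_{\hat e}-\ell_{\hat e}$ for $e\ne0$. With $\{\cdot\}$ denoting the fractional part, set
\[
D_e=(0,a)\times(y_e-\ell_e,y_e),\qquad G^e_\ep=\big\{x\in D_e:\ \{x_1/\ep\}\in J_e\big\}.
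\]
Thus $G^e_\ep$ consists of $N$ thin rods. Their vertical sides form the set $\Upsilon^e_\ep$. The junction $\Oe$ is the union of $\Omega_0$ and of all the rods with their upper bases.

Let $v_\ep\in L^2(0,T;H^1(\Oe))$, with $v_\ep'\in L^2(0,T;H^1(\Oe)^*)$, solve
\begin{equation}\label{P}
v_\ep'+\mathcal A_\ep v_\ep=\mathcal F_\ep,\qquad v_\ep|_{t=0}=0,
\end{equation}
where, for $u,\psi\in H^1(\Oe)$,
\begin{align*}
\langle\mathcal A_\ep u,\psi\rangle&=\int_{\Oe}\nabla u\cdot\nabla\psi+\int_{\Omega_0}k(u)\psi
+\sum_{e\in\E}\Big(\int_{G^e_\ep}k_e(u)\psi+\ep^{\alpha_e}\int_{\Upsilon^e_\ep}\kappa_e(u)\psi\Big),\\
\langle\mathcal F_\ep,\psi\rangle&=\int_{\Omega_0}f_0\psi+\sum_{e\in\E}\ep^{\beta_e}\int_{\Upsilon^e_\ep}g^e_\ep\psi .
\end{align*}
This is the reaction-diffusion equation with the conditions $\partial_\nu v_\ep+\ep^{\alpha_e}\kappa_e(v_\ep)=\ep^{\beta_e}g^e_\ep$ on $\Upsilon^e_\ep$ and the Neumann condition elsewhere. We assume that
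\begin{itemize}
\item $\alpha_e,\beta_e\ge1$, and $k,k_e,\kappa_e\in C^1(\mathbb R)$ have derivatives between two positive constants;
\item $g^e_\ep$ and $\partial_1g^e_\ep$ are bounded in $L^2(D_e\times(0,T))$ uniformly in $\ep$;
\item $f_0\in C^1(\overline{\Omega_0}\times[0,T])$, and if $\beta_e=1$, then $g^e_\ep$ converges in $L^2$ to some $g^e_0\in C^1(\overline{D_e}\times[0,T])$.
\end{itemize}
Below, $c$ and $C$ are positive constants independent of $\ep$. Clearly
\begin{equation}\label{mono}
\langle\mathcal A_\ep u-\mathcal A_\ep w,u-w\rangle\ge c\|u-w\|^2_{H^1(\Oe)}.
\end{equation}
By the theory of monotone operators \cite[Ch.~III]{S}, the solution $v_\ep$ exists, is unique and belongs to $C([0,T];L^2(\Oe))$. With $\delta$ the Kronecker symbol, our error bound is
\begin{equation}\label{Theta}
\Theta_\ep=\ep+\sum_{e\in\E}\Big(\ep^{\alpha_e-1+\delta_{\alpha_e,1}}+(1-\delta_{\beta_e,1})\ep^{\beta_e-1}
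+\delta_{\beta_e,1}\|g^e_\ep-g^e_0\|_{L^2(G^e_\ep\times(0,T))}\Big).
\end{equation}

\begin{remark}
In \cite{M} the tree has seven edges, $0$, $(1,m)$ with $m\le2$ and $(2,m)$ with $m\le4$, and the data depend only on the level. The bound there is \eqref{Theta} with $\ep^{1-\rho}$ as its first term; we read its norm of $g_\ep-g_0$ as a space-time norm. The conditions of \cite{M} on the support of $f_0$ and on the vanishing of $g_0^e$ at the ends of the rods will not be needed.
\end{remark}

\subsection{Features of the proof}\label{features}

\begin{enumerate}
\item The homogenized flux satisfies the homogenized balance law exactly in the body and in each rod. Its only defect in $\Oe$ is a sum of line sources with zero mean over a period, one for each edge. We define each layer as the Riesz representative of such a source. The defect then cancels identically, and no matching is required.

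\item The tangential layers at the branching zones, which \cite{M} obtains from the general theory, are affine functions. They play no part in the energy argument.

\item The test function is built from period averages of the homogenized solution. Averaging to save a derivative is a familiar device in homogenization \cite{ZP}, and similar averages over the teeth appear in \cite{AD}. Approximating the flux and the solution separately is an idea of Prager and Synge \cite{PS}. The Robin terms are treated essentially as in \cite{M}.

\item The function $R_\ep$ contains $\partial_1v^e$, where $v^e$ is the homogenized solution on the sheet $D_e$. Accordingly, the proof in \cite{M} uses that
\begin{equation}\label{S}
\partial_1^2v^e\in L^2(D_e\times(0,T)),\qquad \partial_1^2v^e(\cdot,y_e,\cdot)\in L^2((0,a)\times(0,T))\qquad(e\in\E);
\end{equation}
see the term $\mathcal I^\ep_4$ and Remark~6.1 there. But the equation on a sheet does not smooth in $x_1$. The stated hypotheses do not imply \eqref{S}, and under them alone the $H^1$ part of the estimate can fail (Remark~\ref{example}). Theorem~\ref{main} assumes only the stated hypotheses. It gives the estimate of \cite{M} in every case in which that estimate is true, and in particular under \eqref{S}.

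\item The following consequence of Theorem~\ref{main} sharpens \cite[Corollary~2.1]{M} and does not require \eqref{S}.
\begin{corollary}\label{cor}
For all $t\in[0,T]$,
\[
\|v_\ep-v^+\|_{L^2(\Omega_0)}+\sum_{e\in\E}\|v_\ep-v^e\|_{L^2(G^e_\ep)}\le C\Theta_\ep .
\]
\end{corollary}
\end{enumerate}

\section{Construction of the layers}\label{layers}

For each parent $d$, including $d=+$, consider the union of half-strips
\[
\Pi_d=\big(J_d\times(0,\infty)\big)\cup\bigcup_{\hat e=d}\big(J_e\times(-\infty,0]\big).
\]
Let $\mathcal D_d$ consist of the functions that are in $H^1$ on bounded parts of $\Pi_d$ and have gradient in $L^2(\Pi_d)$. Modulo constants, it is a Hilbert space under the Dirichlet integral. Define the $1$-periodic functions
\[
Y_e(\xi_1)=b_e-\{\xi_1\},\qquad
\mu_e(\xi_1)=\mathbf 1_{J_{\hat e}}(\{\xi_1\})-\frac{h_{\hat e}}{h_e}\mathbf 1_{J_e}(\{\xi_1\}).
\]
Since $\mu_e$ has zero mean, the trace and Poincar\'e inequalities and the Riesz theorem give $W_e\in\mathcal D_{\hat e}$, unique up to a constant, such that
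\begin{equation}\label{We}
\int_{\Pi_{\hat e}}\nabla W_e\cdot\nabla\phi\,d\xi=\int_{J_{\hat e}}\mu_e(\xi_1)\phi(\xi_1,0)\,d\xi_1\qquad\forall\,\phi\in\mathcal D_{\hat e}.
\end{equation}
Call a function on $\Pi_+$ periodic if its traces on $\xi_1=0$ and $\xi_1=1$ agree. By uniqueness $W_0$ is even about $\xi_1=\frac12$, hence periodic.

One more layer, labelled $*$, is needed at the body. Consider the periodic functions $W$ on $\Pi_+$ with finite Dirichlet integral over each of the two half-strips and with the jump
\begin{equation}\label{jump}
W(\xi_1,+0)-W(\xi_1,-0)=Y_0(\xi_1),\qquad \xi_1\in J_0 .
\end{equation}
One of them is $-Y_0(\xi_1)\exp(\xi_2)\mathbf 1_{\xi_2<0}$. Let $W_*$ minimize the Dirichlet integral in this affine class; gradients of functions with jumps are always taken piecewise. Then
\begin{equation}\label{Wstar}
\int_{\Pi_+}\nabla W_*\cdot\nabla\phi\,d\xi=0\qquad\text{for all periodic }\phi\in\mathcal D_+ .
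\end{equation}
Put $\E_*=\E\cup\{*\}$, $y_*=0$ and $\mu_*=0$.

In each half-strip, $W_n$ $(n\in\E_*)$ is harmonic, satisfies Neumann or periodic side conditions, and has finite Dirichlet integral. Its Fourier series therefore consists of a constant $c_0$ and of modes that decay like $\exp(-\omega|\xi_2|)$ with $\omega\ge\pi$. Hence, in that half-strip,
\begin{equation}\label{decay}
W_n-c_0\in H^1,\qquad \exp(|\xi_2|)\,\nabla W_n\in L^2 .
\end{equation}
We normalize $W_n$ so that the constant is zero in the upper half-strip.

Fix $0<\tau_0<\min(\delta_0,\min_e\ell_e)$ and put $\Lambda_n=\Oe\cap\{|x_2-y_n|<\tau_0\}$. Let $W^\ep_n$ and $(\nabla W_n)^\ep$ be the values of $W_n$ and $\nabla_\xi W_n$ at $\xi=(\{x_1/\ep\},(x_2-y_n)/\ep)$, taken to be zero if this point is outside the cell. We shall use the elementary inequality
\begin{equation}\label{1d}
\sup|\phi|^2\le \ell^{-1}\|\phi\|_{L^2}^2+2\|\phi\|_{L^2}\|\phi'\|_{L^2}\le 2\ell^{-1}\|\phi\|_{L^2}^2+\ell\|\phi'\|_{L^2}^2
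\end{equation}
for $H^1$ functions on an interval of length $\ell$.

\begin{prop}\label{layer}
For $n\in\E_*$, $q=q(x_1)\in L^2(0,a)$ and $\psi\in H^1(\Oe)$,
\begin{gather}
\|qW^\ep_n\|_{L^2(\Lambda_n)}\le C\|q\|_{L^2(0,a)},\qquad \|(\nabla W_n)^\ep\|_{L^2(\Lambda_n)}\le C\sqrt\ep,\label{L1}\\
\int_{\Lambda_n}|q|\,|(\nabla W_n)^\ep|\,|\psi|\,dx\le C\ep\,\|q\|_{L^2(0,a)}\|\psi\|_{H^1(\Oe)}.\label{L2}
\end{gather}
\end{prop}

\begin{proof}
By \eqref{decay} and \eqref{1d}, the integral $\int|W_n-c_0|^2d\xi_2$ is bounded uniformly in $\xi_1$ in each half-strip. This gives the first bound in \eqref{L1}. The second follows by scaling.

Each half-strip corresponds to $N$ rectangles $P\subset\Lambda_n$ of height $\tau_0$, whose bases $I_P$ are disjoint and have length of order $\ep$. Let $m=\exp(-|x_2-y_n|/\ep)$. Applying \eqref{1d} first in $x_2$ and then in $x_1$, we get
\begin{gather*}
\|m\psi\|^2_{L^2(P)}\le\frac\ep2\sup_{x_2}\int_{I_P}\psi^2dx_1\le C\ep\|\psi\|^2_{H^1(P)},\\
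\sup_{x_1\in I_P}\int m^2\psi^2dx_2\le \frac C\ep\|m\psi\|^2_{L^2(P)}+\ep\|\partial_1\psi\|^2_{L^2(P)}\le C\|\psi\|^2_{H^1(P)} .
\end{gather*}
So $\|qm\psi\|_{L^2(P)}\le C\|q\|_{L^2(I_P)}\|\psi\|_{H^1(P)}$, while $\|m^{-1}(\nabla W_n)^\ep\|_{L^2(P)}\le C\ep$ by \eqref{decay}. Multiply these two bounds and sum over $P$ by the Cauchy--Schwarz inequality.
\end{proof}

\section{Operator formulation and regularity of the homogenized problem}\label{hom}

Put $K_+=k$, $F_+=f_0$, $K_e=k_e+2h_e^{-1}\delta_{\alpha_e,1}\kappa_e$ and $F_e=2h_e^{-1}\delta_{\beta_e,1}g^e_0$. The homogenized problem of \cite{M} for the multi-sheeted function $v=(v^+,(v^e)_{e\in\E})$ consists of the equations
\begin{equation}\label{H1}
\begin{aligned}
\partial_tv^+-\Delta v^++K_+(v^+)&=F_+&&\text{in }\Omega_0,\\
\partial_tv^e-\partial_2^2v^e+K_e(v^e)&=F_e&&\text{in }D_e,
\end{aligned}
\end{equation}
the conditions $v|_{t=0}=0$ and $\partial_\nu v^+=0$ on $\partial\Omega_0\setminus I_0$, and the transmission conditions
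\begin{equation}\label{H2}
v^e=v^{\hat e}\ \text{ at }x_2=y_e,\qquad h_d\,\partial_2v^d=\sum_{\hat e=d}h_e\,\partial_2v^e\ \text{ on the lower side of }D_d .
\end{equation}
For $d=+$ the lower side means $I_0$. For a terminal edge the sum is empty.

Let $\V=L^2(\Omega_0)\oplus\bigoplus_eL^2(D_e,h_e\,dx)$. Let $\HH$ consist of those $z\in\V$ for which the quadratic form
\[
\int_{\Omega_0}|\nabla z^+|^2+\sum_eh_e\int_{D_e}|\partial_2z^e|^2
\]
is finite and the first condition in \eqref{H2} holds, and give $\HH$ the form norm. This closed form defines a self-adjoint operator $L\ge0$ in $\V$. Integration by parts shows that for $z\in D(L)$ we have $Lz=-(\Delta z^+,(\partial_2^2z^e)_e)$, and that \eqref{H2} and the Neumann condition hold. The normal derivative of $z^+$ is understood through Green's formula. The problem thus reads
\[
v'+Lv=F-K(v),\qquad v(0)=0 .
\]

We recall two consequences of the spectral theorem. If $\Phi\in L^2(0,T;\V)$, the unique solution $z(t)=\int_0^t\exp(-sL)\Phi(t-s)\,ds$ of $z'+Lz=\Phi$, $z(0)=0$ satisfies
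\begin{equation}\label{MR}
\|z\|_{H^1(0,T;\V)}+\|z\|_{L^2(0,T;D(L))}+\|z\|_{C([0,T];\HH)}\le C\|\Phi\|_{L^2(0,T;\V)}.
\end{equation}
Also, for $0<t\le T$,
\begin{equation}\label{SG}
t^{1/2}\|\exp(-tL)z_0\|_{\HH}+t\|\exp(-tL)z_0\|_{D(L)}\le C\|z_0\|_{\V}.
\end{equation}
Since $K$ is Lipschitz on $\V$, Picard iteration gives a unique solution $v\in C([0,T];\V)$. It lies in the three spaces in \eqref{MR}.

The amplitudes of the layers will be $q_n=\Gamma_nv$, where
\[
\Gamma_ez=\frac{h_e}{h_{\hat e}}\,\partial_2z^e(\cdot,y_e)\quad(e\in\E),\qquad \Gamma_*z=\partial_1\big(z^+(\cdot,0)\big).
\]

\begin{prop}\label{reg}
For $n\in\E_*$ and $e\in\E$,
\begin{gather*}
q_n\in W^{1,1}(0,T;L^2(0,a))\cap L^2(0,T;H^1(0,a)),\qquad q_*|_{x_1=0}=q_*|_{x_1=a}=0,\\
\partial_1v^e,\ \partial_1\partial_2v^e\in C([0,T];L^2(D_e)),\qquad \partial_t\partial_1v^e,\ \partial_2^2\partial_1v^e\in L^2(D_e\times(0,T)).
\end{gather*}
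\end{prop}

\begin{proof}
(1) \emph{Traces.} We claim that
\begin{equation}\label{trace}
\|\Gamma_nz\|^2_{L^2(0,a)}\le C\|z\|_{\HH}\|z\|_{D(L)},\qquad z\in D(L).
\end{equation}
For $n\in\E$ this follows from \eqref{1d}. For $n=*$, take a smooth $\zeta(x_2)$ equal to $1$ for $x_2\le\delta_0/3$ and to $0$ for $x_2\ge2\delta_0/3$. Expand $\zeta z^+=\sum_j z_j(x_2)\cos\omega_jx_1$, where $\omega_j=\pi j/a$. By Green's formula, $\Delta(\zeta z^+)$ has the coefficients $z_j''-\omega_j^2z_j$ and $\Gamma_0z$ has the coefficients $z_j'(0)$. Summing the identities
\[
\omega_j^2z_j(0)^2=z_j'(0)^2+2\int_0^{\delta_0}(z_j''-\omega_j^2z_j)z_j'\,dx_2
\]
gives Rellich's identity $\|\Gamma_*z\|^2=\|\Gamma_0z\|^2+2\int_{\Omega_0}\Delta(\zeta z^+)\,\partial_2(\zeta z^+)$, and \eqref{trace} follows.

(2) \emph{The derivative in $t$.} The function $\Phi=F-K(v)$ belongs to $H^1(0,T;\V)$, so
\[
v'(t)=\exp(-tL)\Phi(0)+\int_0^t\exp(-sL)\Phi'(t-s)\,ds .
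\]
By \eqref{SG} and \eqref{trace}, the image of the first term under $\Gamma_n$ has norm at most $Ct^{-3/4}$. The second term lies in $L^2(0,T;D(L))$ by \eqref{MR}. Hence $\partial_tq_n=\Gamma_nv'\in L^1(0,T;L^2(0,a))$.

(3) \emph{The derivative in $x_1$.} For $x_2<\delta_0$, extend $v$ and $F$ evenly in $x_1$ to the circle $\mathbb T=\mathbb R/2a\mathbb Z$. In this step $\V,\HH,L,\Gamma_n$ refer to the body $\mathbb T\times(0,\delta_0)$ and to sheets over $\mathbb T$. Both \eqref{MR} and \eqref{trace} remain true, the latter with the full trigonometric system in its proof. The function $u=\zeta v$ satisfies
\[
u'+Lu+\zeta K(v)=\Psi:=\zeta F-2\zeta'\partial_2v^+-\zeta''v^+,\qquad u(0)=0 .
\]
The extended $v^+$ has a square integrable Laplacian. Interior $H^2$ regularity on the support of $\zeta'$ therefore gives $\partial_1\Psi\in L^2(0,T;\V)$.

The difference quotients $u^s=(u(x_1+s,\cdot)-u)/s$ satisfy $(u^s)'+Lu^s+c_su^s=\Psi^s$ with a coefficient $0\le c_s\le C$. Testing with $u^s$ bounds $u^s$ in $L^2(0,T;\V)$ uniformly in $s$. Thus \eqref{MR} applies with a uniformly bounded right-hand side. Letting $s\to0$, we find that $\partial_1u$ lies in the three spaces in \eqref{MR}. This proves the assertions about $v^e$. Since $\Gamma_n$ commutes with translations, \eqref{trace} gives $q_n\in L^2(0,T;H^1(\mathbb T))$. Finally, $q_*$ is odd about $0$ and about $a$, so it vanishes at these points.
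\end{proof}

\section{Asymptotic approximation}\label{approx}

We regard $v$ as a function on $\Oe$, equal to $v^+$ in $\Omega_0$ and to $v^e$ in $G^e_\ep$, and we treat $K$ and $F$ likewise. The homogenized flux $\sigma$ is $\nabla v^+$ in $\Omega_0$ and $(0,\partial_2v^e)$ in $G^e_\ep$. Let $\chi$ be smooth, with $\chi=1$ on $[-\tau_0/2,\tau_0/2]$ and $\chi=0$ outside $(-\tau_0,\tau_0)$, and put $\chi_n=\chi(x_2-y_n)$. Define
\[
B_\ep=\ep\sum_{n\in\E_*}\chi_nq_nW^\ep_n,\qquad \Sigma_\ep=\sigma+\sum_{n\in\E_*}\chi_nq_n(\nabla W_n)^\ep .
\]
The approximating function is $R_\ep=v^++B_\ep$ in $\Omega_0$ and
\begin{equation}\label{R}
R_\ep=v^e+\ep Y_e(\tfrac{x_1}\ep)\,\partial_1v^e+\ep(b_{\hat e}-b_e)\chi_e\,\partial_1v^e(x_1,y_e,t)+B_\ep\quad\text{in }G^e_\ep .
\end{equation}

\begin{remark}
This is the function (6.1)--(6.4) of \cite{M}. Indeed, let $\lambda_e$ equal $\xi_2$ in the upper half-strip of $\Pi_{\hat e}$, $h_{\hat e}\xi_2/h_e$ in the half-strip of $e$, and $0$ in the others. By \eqref{We}, $W_e+\lambda_e$ is harmonic with zero Neumann data. In the notation of \cite{M}, it is $Z^{(0)}_2$ if $e=0$, and otherwise it is the function $\Xi$ that grows in the branch $e$. Further,
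\[
Z_1^{(0)}=W_*+Y_0\mathbf 1_{\xi_2<0},\qquad Z^{(1)}_1=Y_0,\qquad Z^{(2,m)}_1=Y_{(1,m)}.
\]
In each case the difference of the two sides solves the homogeneous cell problem, has finite Dirichlet integral and tends to $0$ as $\xi_2\to+\infty$, so it vanishes. The last two equalities produce the third term in \eqref{R}. By \eqref{H2}, the coefficients $\eta\,\partial_2v^d$ and $(1-\eta)\partial_2v^d$ of \cite{M} are the amplitudes $q_e$ of the two children of $d$.
\end{remark}

Finally, put $S_\ep=0$ in $\Omega_0$ and, in the sense of distributions,
\[
S_\ep=Y_e(\tfrac{x_1}\ep)\,\partial_1^2v^e+(b_{\hat e}-b_e)\chi_e\,\partial_1^2v^e(x_1,y_e,t)\quad\text{in }G^e_\ep .
\]
We write $\|\cdot\|_\ep$ for the norm of $L^2(\Oe\times(0,T))$.

\begin{theorem}\label{main}
Under the three assumptions on the data listed in Section~\ref{statement},
\begin{gather}
\max_{0\le t\le T}\|v_\ep-v\|_{L^2(\Oe)}+\|\nabla v_\ep-\Sigma_\ep\|_\ep\le C\Theta_\ep,\label{T1}\\
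\max_{0\le t\le T}\|R_\ep-v_\ep\|_{L^2(\Oe)}\le C\Theta_\ep,\qquad
\Big|\,\|R_\ep-v_\ep\|_{L^2(0,T;H^1(\Oe))}-\ep\|S_\ep\|_\ep\Big|\le C\Theta_\ep .\label{T2}
\end{gather}
In the last inequality, if one of the two norms is infinite, the assertion is that both are. In particular, if \eqref{S} holds, then
\begin{equation}\label{T3}
\max_{0\le t\le T}\|R_\ep-v_\ep\|_{L^2(\Oe)}+\|R_\ep-v_\ep\|_{L^2(0,T;H^1(\Oe))}\le C\Theta_\ep .
\end{equation}
\end{theorem}

Inequality \eqref{T3} is the estimate of \cite[Theorem~6.1]{M} with $\rho=0$. By \eqref{T2}, that estimate holds for a given $\rho$ if and only if $\ep\|S_\ep\|_\ep\le C(\ep^{1-\rho}+\Theta_\ep)$.

\begin{proof}
{\bf I. The flux identity.} Let $\psi\in H^1(\Oe)$. Multiply \eqref{H1} by $\psi$ and integrate by parts in the body and in each rod. On the upper bases of $G^e_\ep$ we have $\partial_2v^e=h_{\hat e}q_e/h_e$. On the lower bases of $G^d_\ep$, and on $I_0$ for $d=+$, we have $\partial_2v^d=\sum_{\hat e=d}q_e$. Hence, for a.e.\ $t$,
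\begin{equation}\label{defect}
\int_{\Oe}\big((\partial_tv+K(v)-F)\psi+\sigma\cdot\nabla\psi\big)=-\sum_{e\in\E}\int_0^a\mu_e(\tfrac{x_1}\ep)\,q_e\,\psi(x_1,y_e)\,dx_1 .
\end{equation}
In \eqref{We} and \eqref{Wstar} take
\[
\phi(\xi)=\sum_{j=0}^{N-1}(\chi_nq_n\psi)\big(\ep(j+\xi_1),\,y_n+\ep\xi_2\big).
\]
This function is in $H^1$ because $q_n\in H^1(0,a)$; for the term $\psi\,\partial_1q_n$, use \eqref{1d} in $x_1$. For $n=*$ it is periodic because $q_*$ vanishes at $0$ and $a$. After scaling we obtain
\[
\int_{\Lambda_n}(\nabla W_n)^\ep\cdot\nabla(\chi_nq_n\psi)=\int_0^a\mu_n(\tfrac{x_1}\ep)\,q_n\,\psi(x_1,y_n)\,dx_1,\qquad n\in\E_* .
\]
Adding these equalities to \eqref{defect} cancels all the line integrals:
\begin{align*}
\mathcal I_1(\psi)&:=\int_{\Oe}\big((\partial_tv+K(v)-F)\psi+\Sigma_\ep\cdot\nabla\psi\big)\\
&\phantom{:}=-\sum_{n\in\E_*}\int_{\Lambda_n}\psi\,(\nabla W_n)^\ep\cdot\nabla(\chi_nq_n).
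\end{align*}
By \eqref{L2},
\begin{equation}\label{I1}
|\mathcal I_1(\psi)|\le C\ep\sum_{n\in\E_*}\|q_n\|_{H^1(0,a)}\|\psi\|_{H^1(\Oe)} .
\end{equation}

{\bf II. A function with gradient close to $\Sigma_\ep$.} Let a bar denote the mean in $x_1$ over the period $(\ep j,\ep(j+1))$ that contains $x_1$. Put $r=v^+(x_1,0,t)$, so that $\partial_1r=q_*$. Define $U=v^++B_\ep$ in $\Omega_0$ and
\[
U=\overline{v^e}+(r-\bar r)+\ep Y_0(\tfrac{x_1}\ep)\,q_*+B_\ep\quad\text{in }G^e_\ep .
\]
This function has no jumps at the branchings by \eqref{H2}, and none on $I_0$ by \eqref{jump}. In the rods
\[
\nabla(U-B_\ep)-\sigma=\big(\ep Y_0\,\partial_1q_*,\ \overline{\partial_2v^e}-\partial_2v^e\big),
\]
and everywhere
\begin{equation}\label{gradB}
\nabla B_\ep+\sigma-\Sigma_\ep=\ep\sum_{n\in\E_*}W^\ep_n\,\nabla(\chi_nq_n).
\end{equation}
Apply Poincar\'e's inequality $\|z-\bar z\|_{L^2}\le\ep\|\partial_1z\|_{L^2}$ to $z=v^e,\ \partial_tv^e,\ \partial_2v^e,\ r,\ \partial_tr$. Apply \eqref{L1} to $q=q_n,\ \partial_tq_n,\ \partial_1q_n$. By Proposition~\ref{reg}, this gives
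\begin{equation}\label{U}
\|U-v\|_{W^{1,1}(0,T;L^2(\Oe))}+\|\nabla U-\Sigma_\ep\|_\ep\le C\ep .
\end{equation}
In particular $\max_t\|U-v\|_{L^2(\Oe)}\le C\ep$. Also $\|\Sigma_\ep\|_\ep\le C$ by \eqref{L1} and the embedding $H^1(0,a)\subset L^\infty(0,a)$. Hence $U$ is bounded in $L^2(0,T;H^1(\Oe))$.

{\bf III. The energy estimate.} For $\gamma\ge1$ put
\[
M^e_\gamma(\phi)=\ep^\gamma\int_{\Upsilon^e_\ep}\phi-\frac{2\delta_{\gamma,1}}{h_e}\int_{G^e_\ep}\phi .
\]
At either end of a cross-section of a rod, $\phi$ differs from its mean over the cross-section by at most $\int|\partial_1\phi|\,dx_1$. So $|M^e_1(\phi)|\le2\ep\int_{G^e_\ep}|\partial_1\phi|$, and consequently
\begin{equation}\label{M}
|M^e_\gamma(\phi)|\le C\ep^{\gamma-1+\delta_{\gamma,1}}\int_{G^e_\ep}\big(|\phi|+|\partial_1\phi|\big).
\end{equation}
By \eqref{P}, the difference $w=U-v_\ep$ satisfies
\[
\langle w'+\mathcal A_\ep U-\mathcal A_\ep v_\ep,\psi\rangle=\int_{\Oe}\partial_t(U-v)\,\psi+\mathcal I_1(\psi)+\mathcal I_2(\psi),
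\]
where
\begin{multline*}
\mathcal I_2(\psi)=\int_{\Oe}\big((\nabla U-\Sigma_\ep)\cdot\nabla\psi+(K(U)-K(v))\psi\big)\\
+\sum_{e\in\E}\Big(M^e_{\alpha_e}(\kappa_e(U)\psi)-M^e_{\beta_e}(g^e_\ep\psi)+\frac{2\delta_{\beta_e,1}}{h_e}\int_{G^e_\ep}(g^e_0-g^e_\ep)\psi\Big).
\end{multline*}
By \eqref{I1}, \eqref{U} and \eqref{M}, the norm of $\mathcal I_1+\mathcal I_2$ in $L^2(0,T;H^1(\Oe)^*)$ is at most $C\Theta_\ep$.

We have $w\in L^2(0,T;H^1)\cap C([0,T];L^2)$ and $w'\in L^2(0,T;(H^1)^*)+L^1(0,T;L^2)$. Mollification in $t$ therefore justifies the choice $\psi=w$. Put
\[
X=\max_t\|w\|_{L^2(\Oe)}+\|w\|_{L^2(0,T;H^1(\Oe))}.
\]
Since $\|w(0)\|_{L^2(\Oe)}\le C\ep$, \eqref{mono} and \eqref{U} give $X^2\le C\ep^2+C\Theta_\ep X$. Thus $X\le C\Theta_\ep$. Together with \eqref{U}, this proves \eqref{T1} and Corollary~\ref{cor}.

{\bf IV. Passage to $R_\ep$.} Proposition~\ref{reg} and \eqref{L1} give $\max_t\|R_\ep-v\|_{L^2(\Oe)}\le C\ep$. The function $R_\ep$ has no jumps, by \eqref{H2}, \eqref{jump} and the equality $Y_e+b_{\hat e}-b_e=Y_{\hat e}$ for $e\ne0$. Since $Y_e'=-1$, in the rods
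\[
\nabla(R_\ep-B_\ep)-\sigma=\ep\big(S_\ep,\ Y_e\,\partial_1\partial_2v^e+(b_{\hat e}-b_e)\chi_e'\,\partial_1v^e(x_1,y_e,t)\big).
\]
With \eqref{gradB}, this gives $\|\nabla R_\ep-\Sigma_\ep-(\ep S_\ep,0)\|_\ep\le C\ep$, so \eqref{T2} follows from \eqref{T1}. Under \eqref{S} we have $\|S_\ep\|_\ep\le C$, which yields \eqref{T3}.
\end{proof}

\subsection{On the smoothness condition}

This subsection is not used in the proof above. It shows that \eqref{S} cannot be omitted, and that it holds for slightly smoother data.

\begin{remark}\label{example}
Let $k,k_e,\kappa_e$ be the identity, $\alpha_e=\beta_e=1$ and $f_0=0$. Take a nonzero $\theta\in C_c^\infty(-\ell_0,0)$ and put
\[
v^0=t\,x_1^{5/4}\theta(x_2),\qquad g^0_\ep=g^0_0=\tfrac{h_0}2\big(\partial_tv^0-\partial_2^2v^0+K_0(v^0)\big).
\]
Let all other components of $v$, $g_\ep$ and $g_0$ vanish. Then $v$ is the homogenized solution, all hypotheses stated in \cite[Theorem~6.1]{M} hold, and $\Theta_\ep\le C\ep$. The single trunk in $\ep<x_1<2\ep$ already gives $\|S_\ep\|_\ep\ge c\ep^{-1/4}$. By \eqref{T2},
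\[
\|R_\ep-v_\ep\|_{L^2(0,T;H^1(\Oe))}\ge c\ep^{3/4}
\]
for small $\ep$. So the bound $C\ep^{1-\rho}$ fails for $\rho<\frac14$.
\end{remark}

\begin{prop}
Suppose in addition that $K_e'$ is Lipschitz and $\partial_1^2F_e\in L^2(D_e\times(0,T))$ for every $e\in\E$. Then \eqref{S} holds, and hence so does \eqref{T3}.
\end{prop}

\begin{proof}
We work on the sheets only, with $0<s<a/2$ and $0<x_1<a-s$. The norm and the scalar product are those of $\bigoplus_eL^2(h_e\,dx)$ over this set. By Proposition~\ref{reg}, the difference quotient $z=(\partial_1v)^s$ satisfies \eqref{H2} at the lower end of every edge, equals $q_*^s$ at $x_2=0$, vanishes at $t=0$, and solves
\[
\partial_tz-\partial_2^2z=\Psi:=(\partial_1F)^s-K'(v(x_1+s,\cdot))\,z-(K'(v))^s\,\partial_1v .
\]
We have $|(K'(v))^s|\le C|v^s|$ and $\partial_1v^s=z$. By \eqref{1d} and Proposition~\ref{reg},
\[
\|v^s\partial_1v\|\le C\sup_{x_1}\|v^s\|_{L^2(dx_2)}\,\big\|\sup_{x_2}|\partial_1v|\big\|_{L^2(dx_1)}\le C(1+\|z\|).
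\]
Thus $\|\Psi\|\le\|(\partial_1F)^s\|+C(1+\|z\|)$.

As is usual for rough Dirichlet data, we use the torsion function as a weight. Let $\varrho(x_2)$ be the function on the tree with $\varrho''=-1$ and $\varrho(0)=0$ that satisfies \eqref{H2} at the lower end of every edge. Integrating upwards from the tips shows that $\varrho'<0$ away from them, so $\varrho>0$ for $x_2<0$. Multiply the equation by $2\varrho z$ and integrate by parts twice:
\[
\frac d{dt}\|\sqrt\varrho\,z\|^2+2\|\sqrt\varrho\,\partial_2z\|^2+\|z\|^2=h_0|\varrho'(0)|\,\|q_*^s\|^2_{L^2(0,a-s)}+2(\Psi,\varrho z).
\]
The last term is at most $\frac12\|z\|^2+C\big(1+\|(\partial_1F)^s\|^2+\|\sqrt\varrho\,z\|^2\big)$. By Gronwall's lemma, $z$ and $\sqrt\varrho\,\partial_2z$ are bounded in $L^2$ over space and time, uniformly in $s$. Since $\varrho\ge c$ on $D_e$ for $e\ne0$, \eqref{1d} also bounds the traces $z(\cdot,y_e,\cdot)$. For $e=0$ the trace is $q_*^s$, which is bounded by Proposition~\ref{reg}. Letting $s\to0$ gives \eqref{S}.
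\end{proof}

\end{document}
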